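\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\D{{\cal D}}
\def\Ker{\mathrm{Ker}\,}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}

\title{Gram determinants of zero modes\\ and the Willmore numbers of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf \S 1. Introduction}
\end{center}

The subject of this article is the Dirac equation $\D\psi=0$, that is,
\begin{equation}
\bar\partial\psi_1=U\psi_2,\qquad \partial\psi_2=-U\psi_1,
\label{dirac}
\end{equation}
on the two-sphere. Here $U$ is real-valued, $z=x+iy$, and
$\partial=(\partial_x-i\partial_y)/2$. The map
$\psi\mapsto\psi^*=(\bar\psi_2,-\bar\psi_1)$ preserves solutions and makes
$\Ker\D$ a quaternionic space, of dimension
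$\dim_{\bf H}\Ker\D=\frac12\dim_\C\Ker\D$. If $U$ is the potential of the
Weierstrass representation of a sphere in $\R^3$, then the Willmore
functional of that sphere is ${\cal W}=4\int U^2\,dx\,dy$. We give a short
proof of the main estimate of Taimanov's paper \cite{T},
\begin{equation}
{\cal W}\ \geq\ 4\pi\,(\dim_{\bf H}\Ker\D)^2 .
\label{main}
\end{equation}

In \cite[Theorem 7]{T} this estimate is obtained for potentials which depend
on one variable. It is deduced there from the trace formula for the
Zakharov--Shabat problem, and so it rests on the Jost functions and on the
analytic continuation and factorization of the transmission coefficient.
For arbitrary potentials it was conjectured in \cite{T} and proved by Ferus,
Leschke, Pedit, and Pinkall \cite{FLPP} as a consequence of their
quaternionic Pl\"ucker formula, which is built on holomorphic jet bundles and
dual curves. Schmidt \cite{S} proved the Pl\"ucker formula for square
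integrable potentials by a chain of B\"acklund transformations of
quaternionic line bundles (see also \cite{OS}).

We use none of these theories. We collect the zero modes into one symmetric
matrix $G$ and differentiate its determinant twice. The result is
$$
\Delta\log|\det G|=4(U+c)^2-4U^2
$$
with $c$ real, and (\ref{main}) follows from the rate at which $\det G$ tends
to zero.

In \S 2 we prove Taimanov's theorem in this way (Theorem 1). That section is
complete in itself and needs only calculus and linear algebra.

In \S 3, which is independent of \S 2, we treat potentials without symmetry
(Theorem 2). The additional tools are the maximum principle and a classical
lemma on zeros of solutions, whose proof is recalled in the Appendix.

In \S 4 we find all cases of equality in Theorem 1 and check that both
theorems are sharp for every dimension of the kernel.

The theorems are known, and so are the matrices. The matrix of \S 2 is the
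positive definite matrix of the iterated B\"acklund transformation, as used by
Koch and Tataru \cite{KT}. The matrix of \S 3 is a Grammian of the kind
arising in binary Darboux (Moutard) transformations \cite{N,YLW,T2}.
Formulas with $\log\det$ are customary in soliton theory, and one of them
appears in \cite[\S 4.1]{T}. Replacing a trace formula by a transformation
which removes eigenvalues is the idea of the commutation method \cite{BL}, and
counting orders of vanishing at a point is taken from \cite{FLPP}. What we
have not found in the literature is the derivation of (\ref{main}) in one
step from the determinant.

\begin{center}
{\bf \S 2. One-dimensional potentials}
\end{center}

{\bf 2.1. Separation of variables.}

Let $U=U(x)$ be a real function in $L_2(\R)$. This includes the exponentially
decaying potentials of \cite{T}. In a cylindric representation of the sphere,
$\Ker\D$ is the space of continuous solutions to (\ref{dirac}), understood in
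the sense of distributions, such that
$$
\psi(x,y+2\pi)=-\psi(x,y),\qquad |\psi|^2=O(e^{-|x|}),
$$
and ${\cal W}=8\pi\int U^2\,dx$. Such a $\psi$ is determined by its Fourier
coefficients at $e^{i\kappa y}$, $\kappa\in\Z+\frac12$. By (\ref{dirac}), the
coefficient $(u(x),v(x))$ at $e^{i\kappa y}$ satisfies
\begin{equation}
u'=\kappa u+2Uv,\qquad v'=-\kappa v-2Uu .
\label{ode}
\end{equation}

Call a nonzero solution to (\ref{ode}) a {\sl bound state} if it tends to zero
as $x\to\pm\infty$. The Wronskian of two solutions is constant. Hence for each
$\kappa$ there is at most one bound state up to a factor, and it may be taken
real. The substitution $(u,v)\mapsto(v,-u)$ changes the sign of $\kappa$.
Therefore

{\sl if $\dim_{\bf H}\Ker\D\geq N$, then (\ref{ode}) has real bound states for
$N$ distinct positive numbers $\kappa\in\Z+\frac12$.}

\medskip

{\bf 2.2. The determinant.}

Let $0<\kappa_1<\dots<\kappa_N$, and let $(u_j,v_j)$ be a nonzero real
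solution to (\ref{ode}) with $\kappa=\kappa_j$. From now on $u$ and $v$ are
the columns with entries $u_j$ and $v_j$. Put
$K=\diag(\kappa_1,\dots,\kappa_N)$, $s=\Tr K$, and
$$
G_{jk}=\frac{u_ju_k+v_jv_k}{\kappa_j+\kappa_k}.
$$
The matrix $G(x)$ is positive definite. Indeed, it is the Gram matrix of the
vector functions $t\mapsto e^{-\kappa_jt}(u_j(x),v_j(x))$ on $(0,\infty)$,
and they are linearly independent because $(u_j(x),v_j(x))\neq0$. Thus we may
define
$$
f=\log\det G,\qquad a=u^\top G^{-1}u,\qquad b=v^\top G^{-1}v,\qquad
c=u^\top G^{-1}v .
$$

\begin{lemma}
We have $a+b=2s$, $f'=a-b$, and
\begin{equation}
f''=4(U+c)^2-4U^2 .
\label{id1}
\end{equation}
In particular, $|f'|\leq 2s$.
\end{lemma}

Proof. The definition of $G$ and the equations (\ref{ode}) give
\begin{equation}
KG+GK=uu^\top+vv^\top,\qquad G'=uu^\top-vv^\top .
\label{G}
\end{equation}
Multiplying by $G^{-1}$ and taking traces, we get $2s=a+b$ and $f'=a-b$.
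Multiplying the first equality by $u^\top G^{-1}$ on the left and by $G^{-1}u$
on the right, we get $2u^\top G^{-1}Ku=a^2+c^2$. Hence
$$
a'=2u^\top G^{-1}(Ku+2Uv)-u^\top G^{-1}G'G^{-1}u
=(a^2+c^2)+4Uc-(a^2-c^2).
$$
Since $f''=2a'$, this is (\ref{id1}). The last assertion holds because
$a,b\geq0$. The lemma is proved.

\medskip

{\bf 2.3. The estimate.}

The next identity takes the place of the trace formula.

\begin{lemma}
If all $(u_j,v_j)$ are bound states, then
\begin{equation}
\int_{-\infty}^{+\infty}U^2\,dx=\kappa_1+\dots+\kappa_N+
\int_{-\infty}^{+\infty}(U+c)^2\,dx .
\label{trace}
\end{equation}
\end{lemma}

Proof. By Lemma 1, the function $f'(x)+4\int_0^xU^2$ is bounded and
nondecreasing. So the limits $f'(\pm\infty)$ exist, $U+c\in L_2$, and it
suffices to show that $f'(\pm\infty)=\mp2s$.

If $N=1$, then $c^2=ab=s^2-(f')^2/4$. This function is integrable, so
$|f'(\pm\infty)|=2s$. The signs are as claimed because $f\to-\infty$ at both
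ends.

For any $N$, the case just treated gives $\log G_{jj}=-2\kappa_j|x|+o(|x|)$.
By Hadamard's inequality $\det G\leq\prod G_{jj}$, we have
$f\leq-2s|x|+o(|x|)$. Together with $|f'|\leq2s$ this forces
$f'(\pm\infty)=\mp2s$. The lemma is proved.

\medskip

The sum of $N$ distinct positive elements of $\Z+\frac12$ is at least
$\frac12(1+3+\dots+(2N-1))=N^2/2$. Combining 2.1 with Lemma 2, we obtain
Theorem 7 of \cite{T}.

\begin{theorem}
Let $U(x)\in L_2(\R)$ be real-valued. If $\dim_{\bf H}\Ker\D\geq N$, then
$$
\int_{-\infty}^{+\infty}U^2(x)\,dx\geq\frac{N^2}{2},
\qquad\mbox{that is,}\qquad {\cal W}\geq4\pi N^2 .
$$
\end{theorem}

\begin{center}
{\bf \S 3. Arbitrary potentials}
\end{center}

{\bf 3.1. Orders of vanishing.}

We pass to a plane representation of the sphere. Let $U\in L_2(\C)$ be real
and locally bounded. Now $\Ker\D$ is the space of continuous solutions to
(\ref{dirac}) on $\C$ with $|\psi|=O(1/|z|)$ at infinity
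(cf.\ \cite[Theorem 3]{T}). By elliptic regularity for $\bar\partial$,
solutions belong to $W^{1,4}_{\rm loc}$, so the product and chain rules apply
to them. The following fact is proved in the Appendix.

\begin{lemma}
For every nonzero solution to (\ref{dirac}) on $\C$ there are an integer
$n\geq0$, its order, and $(\alpha,\beta)\in\C^2\setminus\{0\}$ such that
$\psi=(\alpha z^n,\beta\bar z^n)+o(|z|^n)$ as $z\to0$.
\end{lemma}

Each order accounts for at most two complex dimensions of $\Ker\D$. Hence, if
$\dim_{\bf H}\Ker\D\geq N$, at least $N$ orders $n_1<\dots<n_N$ occur.
Replacing $\psi$ by $(\bar\alpha\psi+\beta\psi^*)/(|\alpha|^2+|\beta|^2)$, we
find $\psi^1,\dots,\psi^N\in\Ker\D$ with
\begin{equation}
\psi^j=(z^{n_j},0)+o(|z|^{n_j}),\qquad
(\psi^j)^*=(0,-\bar z^{n_j})+o(|z|^{n_j}).
\label{lead}
\end{equation}
Let $u$ and $v$ be the columns, of height $2N$, formed by the first and by the
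second components of $\psi^1,\dots,\psi^N,(\psi^1)^*,\dots,(\psi^N)^*$. Then
\begin{equation}
\bar\partial u=Uv,\quad \partial v=-Uu,\quad \bar v=Ju,\quad \bar u=-Jv,
\qquad J=\begin{pmatrix}0&1_N\\-1_N&0\end{pmatrix}.
\label{uv}
\end{equation}

{\bf 3.2. The determinant.}

By (\ref{uv}), $\bar\partial(uu^\top)=-\partial(vv^\top)$. So the formula
$$
G(z)=\int_0^z\left(uu^\top dz'-vv^\top d\bar z'\right)
$$
defines a complex symmetric matrix of class $C^1$ on $\C$. It is bounded, as
one sees by integrating along rays, since the integrand is $O(|z|^{-2})$.

\begin{lemma}
1) On the set $\Omega=\{\det G\neq0\}$ the function $c=u^\top G^{-1}v$ is real
and
\begin{equation}
\Delta\log|\det G|=4(U+c)^2-4U^2 .
\label{id2}
\end{equation}

2) As $z\to0$, the ratio $|\det G|/|z|^d$ has a finite positive limit, where
$d=2\sum_{j=1}^N(2n_j+1)$.
\end{lemma}

Proof. 1) By (\ref{uv}), $\bar G=-JGJ^\top$, whence
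$$
\bar c=(Jv)^\top(JGJ^\top)^{-1}Ju=v^\top G^{-1}u=c .
$$
For a local branch of the logarithm,
$\partial\log\det G=\Tr(G^{-1}uu^\top)=u^\top G^{-1}u$. Therefore
$$
\bar\partial\partial\log\det G
=2U\,u^\top G^{-1}v+u^\top G^{-1}vv^\top G^{-1}u=2Uc+c^2 .
$$
Taking the real part and using $\Delta=4\bar\partial\partial$, we get
(\ref{id2}).

2) Put $E=\diag(z^{n_1},\dots,z^{n_N},\bar z^{n_1},\dots,\bar z^{n_N})$ and
integrate along the segment $z'=tz$, $0\leq t\leq1$. By (\ref{lead}),
$$
E^{-1}GE^{-1}=\begin{pmatrix}zH&0\\0&-\bar zH\end{pmatrix}+o(|z|),
\qquad H_{jk}=\int_0^1t^{n_j}t^{n_k}\,dt .
$$
Hence $|\det G|/|z|^d\to(\det H)^2$. This is positive because $H$ is the Gram
matrix of distinct powers of $t$. The lemma is proved.

\medskip

{\bf 3.3. The estimate.}

\begin{theorem}
Let $U\in L_2(\C)$ be real-valued and locally bounded. If
$\dim_{\bf H}\Ker\D\geq N$, then
$$
\int_\C U^2\,dx\,dy\ \geq\ \pi\sum_{j=1}^N(2n_j+1)\ \geq\ \pi N^2 .
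$$
\end{theorem}

Proof. The second inequality holds because $n_j\geq j-1$. The first one says
that $m\geq d$, where $m=\frac2\pi\int U^2\,dx\,dy$. Suppose that $m<\gamma<d$
for some $\gamma$. The logarithmic potential
$$
P(z)=\frac2\pi\int_\C\log\frac{|z-z'|}{1+|z'|}\;U^2(z')\,dx'\,dy'
$$
is continuous and satisfies $\Delta P=4U^2$ and $P(z)\leq m\log(1+|z|)$.
Consider the continuous function
$$
h=\log|\det G|+P-\gamma\log|z|
$$
on $\Omega$. By Lemma 4, $\Omega$ is nonempty, $0\notin\Omega$, and
$\Delta h=4(U+c)^2\geq0$.

The function $h$ tends to $-\infty$ at the origin since $\gamma<d$, at
infinity since $\gamma>m$ and $G$ is bounded, and obviously at all other zeros
of $\det G$. Hence it attains its maximum, and does so on a compact subset of
$\Omega$. By the maximum principle for subharmonic functions this subset is
also open. But $\C$ has no nonempty compact open subsets. The theorem is
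proved.

\medskip

Thus (\ref{main}) holds for all spheres, as stated in Conjecture 1 of \cite{T}
and first shown in \cite{FLPP}.

\begin{center}
{\bf \S 4. The case of equality}
\end{center}

{\bf 4.1. Soliton potentials.}

We return to the notation of \S 2. Given $0<\kappa_1<\dots<\kappa_N$ and
nonzero real numbers $\alpha_j,\beta_j$, define the {\sl soliton potential}
\begin{equation}
\begin{gathered}
U=-p^\top M^{-1}q,\\
p_j=\alpha_je^{\kappa_jx},\qquad q_j=\beta_je^{-\kappa_jx},\qquad
M_{jk}=\frac{p_jp_k+q_jq_k}{\kappa_j+\kappa_k}.
\end{gathered}
\label{sol}
\end{equation}
In \cite{T} the extremal potentials are described as reflectionless ones.
Here they can be read off from (\ref{trace}).

\begin{proposition}
A potential has $\dim_{\bf H}\Ker\D\geq N$ and $\int U^2\,dx=N^2/2$ if and
only if it is of the form (\ref{sol}) with $\kappa_j=j-\frac12$.
\end{proposition}

Proof. For any data $(U,u,v)$ as in 2.2, put
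$$
\tilde U=-(U+c),\qquad p=G^{-1}v,\qquad q=G^{-1}u .
$$
This is the $N$-fold B\"acklund transformation. By (\ref{G}),
$KG^{-1}+G^{-1}K=pp^\top+qq^\top$. Applying this to $v$ and to $u$ gives
$$
G^{-1}Kv=-Kp+bp+cq,\qquad G^{-1}Ku=-Kq+cp+aq .
$$
Also $(G^{-1})'=pp^\top-qq^\top$. It follows that
$$
p'=Kp+2\tilde Uq,\qquad q'=-Kq-2\tilde Up .
$$
So $(\tilde U,p,q)$ are again data as in 2.2. Their matrix is $M=G^{-1}$, and
their function $c$ is $p^\top Gq$, which is the same as before. Therefore the
transformation is an involution.

Suppose that equality holds in Theorem 1. By (\ref{trace}),
$\kappa_j=j-\frac12$ and $\tilde U=0$. Hence $p$ and $q$ consist of
exponentials, and $U=-c$ is given by (\ref{sol}). Since
$M_{jj}\geq1/G_{jj}\to\infty$ at both ends, $\alpha_j\beta_j\neq0$.

Conversely, apply the transformation to $(0,p,q)$ with $p,q$ from (\ref{sol})
and $\kappa_j=j-\frac12$. We get data $(U,u,v)$ with $U=-c$ and $G=M^{-1}$.
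The matrix with entries $1/(\kappa_j+\kappa_k)$ is positive definite, so the
least eigenvalue of $M$ is at least a positive constant times $e^{|x|}$. Hence
$u_j^2+v_j^2=2\kappa_jG_{jj}=O(e^{-|x|})$. Moreover,
$U^2\leq(p^\top M^{-1}p)(q^\top M^{-1}q)=O(e^{-2|x|})$, since both factors are
at most $2s$ and at each end one of them is $O(e^{-2|x|})$. The $2N$ functions
$e^{i\kappa_jy}(u_j,v_j)$ and $e^{-i\kappa_jy}(v_j,-u_j)$ are independent
elements of $\Ker\D$, and (\ref{trace}) gives $\int U^2\,dx=N^2/2$. The
proposition is proved.

\medskip

{\bf 4.2. The Dirac spheres.}

This example is due to Pinkall and Richter (see \cite[\S 4.2.3]{T}). On the
plane take $U=N/(1+|z|^2)$, so that $\int U^2\,dx\,dy=\pi N^2$.
Differentiation shows that, for every $t\in\C$,
$$
\psi=\frac{(z-t)^{N-1}(1+t\bar z)^{N-1}}{(1+|z|^2)^N}\,(1+t\bar z,\ t-z)
$$
solves (\ref{dirac}). Hence the coefficients of $1,t,\dots,t^{2N-1}$ in $\psi$
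are solutions, and they are $O(1/|z|)$. On the circle $|z|=1$ we have
$\psi_1=2^{-N}z^{N-1}(1-t^2\bar z^2)^{N-1}(1+t\bar z)$. There the coefficient
of $t^k$ is a nonzero multiple of $z^{N-1-k}$, so these $2N$ solutions are
linearly independent. Thus Theorem 2 is sharp for every $N$.

The passage to the cylinder, $z=e^{x+iy}$, replaces $U$ by $|z|U$ and $\psi$
by $(z^{1/2}\psi_1,\bar z^{1/2}\psi_2)$. It shows that $N/(2\cosh x)$ gives
equality in Theorem 1, which is Corollary 3 of \cite{T}.

\begin{center}
{\bf \S 5. Final remarks}
\end{center}

1) For $N=1$ the entries of the matrix $G$ of \S 3 are the Weierstrass
integrals of a sphere $X$ in $\R^3$, and $\det G=-|X-X(0)|^2$. In this case
$U+c$ is, up to sign, the potential of the inverted surface \cite{T2}, and
Theorem 2 is the inequality of Li and Yau \cite{LY} at a possibly branched
point. So \S 3 may be viewed as a matrix version of that inequality.

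2) The argument of \S 3 uses that the sphere is simply connected. On a surface
of higher genus $G$ has periods, and we do not recover the estimates of
\cite{FLPP} for such surfaces. For the case of equality in the general
Pl\"ucker estimate we refer to \cite{BP}.

\vskip6mm

\begin{center}
{\bf Appendix. Proof of Lemma 3}
\end{center}

This is the standard proof of Carleman's similarity principle (see, for
instance, \cite[\S 2.3]{MS}). The column $\varphi=(\psi_1,\bar\psi_2)^\top$
satisfies $|\bar\partial\varphi|=|U|\,|\varphi|$. Hence
$\bar\partial\varphi=A\varphi$ with a measurable matrix $A$ such that
$\|A\|\leq|U|$. On a disc $B$ of radius $r$ centered at $z_0$, the Cauchy
transform
$$
Tg(z)=\frac1\pi\int_B\frac{g(z')}{z-z'}\,dx'\,dy'
$$
maps bounded functions to continuous functions of class $W^{1,4}$, with
$\bar\partial Tg=g$ and $\sup|Tg|\leq2r\sup|g|$. If $2r\sup_B|U|<1/2$, the
contraction principle gives a matrix solution to $\Phi=1+T(A\Phi)$ with
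$\|\Phi-1\|<1$. Then $\Phi$ is invertible and $\bar\partial\Phi=A\Phi$, so
$\Phi^{-1}\varphi$ is holomorphic in $B$.

Consequently, either $\varphi\equiv0$ near $z_0$, or
$\varphi=(z-z_0)^n(\xi+o(1))$ with $n\geq0$ and $\xi\neq0$. The points of each
kind form an open set. Since $\C$ is connected and $\psi\not\equiv0$, the
origin is of the second kind. The lemma is proved.

\end{document}
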